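\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\stab}{\mathrm{stab}}
\newcommand{\st}{\mathrm{star}}
\newcommand{\lk}{\mathrm{link}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{SAut}}
\newcommand{\bu}{\mathbf{u}}
\title{Peak reduction in graph products and Whitehead's problem for right-angled Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article, we construct an algorithm deciding whether two elements of a right-angled Coxeter group, or more generally of a graph product of finite groups, differ by an automorphism. The algorithm also treats finite families of tuples, each taken up to conjugacy, and it computes generators of their stabilisers. In right-angled Coxeter groups, the tuples may contain word-quasiconvex subgroups. These results come from a peak reduction theorem, valid in arbitrary graph products, which we prove by cutting and pasting hyperplanes.
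\end{abstract}

\tableofcontents

\section{Introduction}

\emph{Whitehead's problem} asks for an algorithm deciding whether one element of a group is the image of another under an automorphism. Whitehead solved it in free groups \cite{Whi36}. There, McCool later computed stabilisers \cite{McC75} and Gersten replaced elements with finitely generated subgroups \cite{Ger84}. Whitehead's method was adapted to free products \cite{CZ84}, and solutions are known for surface groups \cite{LV00}, hyperbolic groups \cite{DG11}, toral relatively hyperbolic groups \cite{KV12} and right-angled Artin groups \cite{Day09,Day14}. Here we deal with right-angled Coxeter groups, whose morphisms were described by Genevois in \cite{Gen19}.

Let $\Gamma$ be a finite simplicial graph whose vertices $v$ carry non-trivial groups $G_v$. The \emph{graph product} $G$ is the quotient of the free product of the $G_v$ in which $G_u$ and $G_v$ commute whenever $u$ and $v$ are adjacent. When every $G_v$ has order two, $G$ is the right-angled Coxeter group $C(\Gamma)$. Our main result is:

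\begin{thm}\label{thm:Main}
There is an algorithm which, given a graph product $G$ of finite groups and finite tuples $u_1,\ldots,u_m,u_1',\ldots,u_m'$ of elements of $G$, decides whether some $\varphi\in\Aut(G)$ sends each $u_i$ to a conjugate of $u_i'$, and finds $\varphi$ when it exists. It also computes a finite generating set of the group of automorphisms sending each $u_i$ to a conjugate of itself.
\end{thm}

For $m=1$, composing with an inner automorphism shows that the algorithm decides whether $\varphi(u_1)=u_1'$ for some $\varphi$. The theorem was known for hyperbolic groups \cite{DG11}, which covers $C(\Gamma)$ when $\Gamma$ has no induced square. To our knowledge, the problem was open for general right-angled Coxeter groups, even for single elements. Related finite generation results, relative to families of subgroups, were recently obtained for special groups in \cite{Fio26a}.

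We also prove an analogue of Gersten's theorem.

\begin{thm}\label{thm:Subgroups}
When $G$ is a right-angled Coxeter group, Theorem \ref{thm:Main} remains true if the entries of the tuples are allowed to be word-quasiconvex subgroups, given by finite generating sets.
\end{thm}

This applies to all finitely generated reflection subgroups \cite{DL21,Gen19}. It allows us, for instance, to decide whether a word-quasiconvex subgroup is the image of a parabolic subgroup under an automorphism. Quasiconvexity cannot be removed from the statement; see Example \ref{ex:Miller}.

\paragraph{First step: automorphisms as families of hyperplanes.} In \cite{Gen19}, a morphism sending generators to reflections is recorded by the hyperplanes of these reflections. As long as one of them separates another from the base vertex, a partial conjugation brings the collection closer to a peripheral one. This factorises the morphism, but it says nothing about the length of a given word along the way.

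In order to follow this length, we record an automorphism by the way all the hyperplanes partition one fixed set. We show that partial conjugations realise every modification of one orbit of hyperplanes which does not cut through the other hyperplanes (Proposition \ref{prop:Move}).

The relevant automorphisms are the \emph{symmetric} ones, whose restriction to each vertex-group is a conjugation by an element of $G$. They form a group $\Sym(G)$. A \emph{system} is a family $\bu=(u_1,\ldots,u_m)$ of finite tuples whose entries are elements or finitely generated subgroups of $G$. Its \emph{length} $\|\bu\|$ is the sum of the lengths of all its entries. The length of an element is its syllable length, and the length of a subgroup $H$ is the number of $H$-orbits of hyperplanes separating two elements of $H$.

\begin{definition}\label{def:Move}
Fix a vertex $v$, an element $a_B\in G_v$ for each component $B$ of $\Gamma\setminus\st(v)$, and elements $b_1,\ldots,b_m\in G_v$. Let $\alpha$ be the automorphism which fixes $\langle\st(v)\rangle$ pointwise and sends $x\in G_w$ to $a_Bxa_B^{-1}$ for $w\in B$. The associated \emph{Whitehead move} replaces each $u_i$ with $b_i^{-1}\alpha(u_i)b_i$.
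\end{definition}

Inverting all the $a_B$ and $b_i$ gives the inverse move.

\paragraph{Second step: cutting and pasting.} Two automorphisms define two families of hyperplanes, which may cross where they should not. We remove such a crossing by replacing a piece of a hyperplane of one family with a piece of a hyperplane of the other. Choosing an innermost piece of least weight ensures that the operation is a Whitehead move and that it does not increase the length. This yields:

\begin{thm}\label{thm:Peak}
Let $G$ be a graph product of arbitrary non-trivial groups over a finite graph. Let $\bu,\bu'$ be two systems, and let $\varphi\in\Sym(G)$ send each $u_i$ to a conjugate of $u_i'$.
\begin{itemize}
\item[(i)] Some sequence of Whitehead moves takes $\bu$ to $\bu'$ through systems of length at most $\max(\|\bu\|,\|\bu'\|)$, and the automorphisms of these moves compose to $\varphi$ up to an inner automorphism.
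\item[(ii)] If $\|\bu'\|<\|\bu\|$, then a single Whitehead move shortens $\bu$.
\end{itemize}
\end{thm}

Surgery along innermost discs comes from the three-dimensional approach to free groups \cite{Whi36,Hat95,Sta99}, and counting crossings between two structures is in the spirit of Guirardel's intersection number \cite{Gui05}. The closest earlier statements are the peak reduction theorems of Collins and Zieschang for free products \cite{CZ84} and of Day for right-angled Artin groups \cite{Day09}, whose proofs are combinatorial.

\paragraph{Third step: counting.} When the vertex-groups are finite, there are finitely many tuples of elements of a given length, so Theorem \ref{thm:Peak} leads to a finite search. For subgroups, we prove that the images of one word-quasiconvex subgroup under $\Sym(G)$ include only finitely many subgroups of a given length (Proposition \ref{prop:Count}).

\paragraph{Organisation of the article.} Section \ref{section:Geometry} collects what we need about hyperplanes. Section \ref{section:Markings} interprets Whitehead moves geometrically, and Theorem \ref{thm:Peak} is proved in Section \ref{section:Peak}. Theorems \ref{thm:Main} and \ref{thm:Subgroups} are deduced in Section \ref{section:Algo}. We end with an example and some questions.

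\section{Quasi-median geometry of graph products}\label{section:Geometry}

Let $X$ be the Cayley graph of $G$ with respect to $\bigcup_v G_v\setminus\{1\}$. Its geodesics correspond to reduced words \cite{Gre90}, so $d(1,g)$ is the syllable length of $g$. For a right-angled Coxeter group, $X$ is the one-skeleton of the usual CAT(0) cube complex.

\paragraph{Hyperplanes.} An edge $\{g,gx\}$ with $x\in G_v$ is \emph{labelled} by $v$. A \emph{hyperplane} is a class of edges for the equivalence relation generated by lying in a common triangle and by being opposite in an induced square. We write $J_v$ for the hyperplane containing the edges of the clique $G_v$. The \emph{carrier} $N(J)$ is the subgraph induced by the endpoints of the edges of $J$. The \emph{sectors} of $J$ are the components of the graph obtained from $X$ by deleting these edges. We use the following description, from \cite[Section 8.1]{Gen17} and \cite[Section 2]{GM19}.

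\begin{prop}\label{prop:Hyp}
Every hyperplane has the form $J=gJ_v$, and all its edges are labelled by $v$. Set $R_J=gG_vg^{-1}$ and $L_J=g\langle\lk(v)\rangle g^{-1}$.
\begin{itemize}
\item The carrier of $J$ is $g\langle\st(v)\rangle$. Its stabiliser is $R_J\times L_J$, which is also the normaliser of $R_J$.
\item The group $R_J$ permutes the sectors of $J$ freely and transitively, and $L_J$ preserves each of them. Every sector meets $N(J)$.
\item A geodesic of $X$ crosses each hyperplane separating its endpoints once, and crosses no other hyperplane.
\end{itemize}
\end{prop}

Two hyperplanes are \emph{transverse} if they can be written $gJ_u$ and $gJ_v$ with $u,v$ adjacent. Two distinct hyperplanes which are not transverse are \emph{parallel}. In particular, distinct hyperplanes with the same label are parallel. Note that $L_J$ is generated by the groups $R_I$ with $I$ transverse to $J$.

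\paragraph{Shadows.} If $I$ and $J$ are parallel, the connected graph $N(J)$ contains no edge of $I$. It therefore lies in a single sector of $I$, which we say \emph{faces} $J$. The \emph{shadow} $D(I,J)$ is the union of the other sectors of $I$.

\begin{lemma}\label{lem:Shadow}
Let $I$ and $J$ be parallel hyperplanes.
\begin{itemize}
\item[(i)] The set $D(I,J)\cup N(I)$ is connected and lies in the sector of $J$ facing $I$.
\item[(ii)] If $K$ is parallel to $I$ and $N(K)\subset D(I,J)$, then $K$ is parallel to $J$, we have $D(K,J)=D(K,I)\subset D(I,J)$, and $d(N(K),N(J))>d(N(I),N(J))$.
\item[(iii)] If $K$ is parallel to $I$ and to $J$, then $N(K)\subset D(I,J)$, or $N(I)\subset D(K,J)$, or $D(I,J)\cap D(K,J)=\emptyset$.
\item[(iv)] If $n\in\stab(J)$ and $nD(I,J)$ meets $D(I,J)$, then $nI=I$. The $R_J$-translates of $D(I,J)$ are pairwise disjoint and miss $N(J)$.
\end{itemize}
\end{lemma}

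\begin{proof}
The set in (i) is connected because sectors are connected and meet $N(I)$. It spans no edge of $J$, since $N(J)$ misses $D(I,J)$ and $N(I)$ contains no edge of $J$. This proves (i).

In (ii), the carriers of $K$ and $J$ lie in distinct sectors of $I$, so $K$ and $J$ are parallel and $N(J)\subset D(I,K)$. By (i), one sector of $K$ faces both $I$ and $J$, and $D(K,I)$ lies in the sector of $I$ containing $N(K)$. Also, every path from $N(K)$ to $N(J)$ uses an edge of $I$, which gives the inequality.

If the first two options of (iii) fail, then $D(I,J)=D(I,K)$ and $D(K,J)=D(K,I)$. These sets are disjoint by (i).

In (iv), if $nI\neq I$, then $I$ and $nI$ are parallel and their carriers are at the same distance from $N(J)$. Their shadows are disjoint by (ii) and (iii). Finally, a non-trivial element of $R_J$ preserves $N(J)$ and moves the sector of $J$ containing $N(I)$, so it does not stabilise $I$.
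\end{proof}

The last sentence of the proof shows that two distinct hyperplanes $I,J$ are transverse exactly when $R_I$ and $R_J$ commute. We also record two facts.

\begin{fact}\label{fact:Facing}
The sector of $I$ facing $J$ is the only sector of $I$ which meets its image under a non-trivial element of $R_J$.
\end{fact}

Indeed, it contains the $R_J$-invariant set $N(J)$, and Lemma \ref{lem:Shadow}(iv) applies to the other sectors.

\begin{fact}\label{fact:Cover}
For every vertex $v$, the group $G$ is covered by $\langle\st(v)\rangle$ and the sets $nD(J_w,J_v)$, where $n\in\langle\st(v)\rangle$ and $w\notin\st(v)$. If $w,w'\notin\st(v)$ are adjacent, then $D(J_w,J_v)$ meets $D(J_{w'},J_v)$.
\end{fact}

Indeed, write $g=ng'$ with $n\in\langle\st(v)\rangle$ and $g'$ as short as possible. If $g'\neq 1$, a reduced word for $g'$ begins with a syllable in some $G_w$ with $w\notin\st(v)$. Then $J_w$ separates $g'$ from $1\in N(J_v)$. For the second assertion, consider $xx'$ with $x\in G_w$ and $x'\in G_{w'}$ non-trivial.

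\section{Markings and Whitehead moves}\label{section:Markings}

Our aim in this section is to recognise Whitehead moves from their effect on hyperplanes.

A symmetric automorphism $\varphi$ permutes the hyperplanes by the rule $R_{\varphi(J)}=\varphi(R_J)$. It preserves labels and transversality, so $\varphi(L_J)=L_{\varphi(J)}$. Fix a system $\bu=(u_1,\ldots,u_m)$, and let $G$ act by left multiplication on $\Omega=G\times\{1,\ldots,m\}$.

\begin{definition}
A \emph{marking} is a map $p:\Omega\to G$ of the form $p(g,i)=\varphi(g)x_i$, where $\varphi\in\Sym(G)$ and $x_1,\ldots,x_m\in G$. The \emph{$p$-sectors} of a hyperplane $J$ are the preimages under $p$ of the sectors of $\varphi(J)$. For parallel $I$ and $J$, we set $D_p(I,J)=p^{-1}(D(\varphi(I),\varphi(J)))$.
\end{definition}

The $p$-sectors of $J$ partition $\Omega$ and depend $G$-equivariantly on $J$. They are permuted freely and transitively by $R_J$, and each is preserved by $L_J$. Since $p$ is onto, Lemma \ref{lem:Shadow} transfers to the sets $D_p(I,J)$. By Fact \ref{fact:Facing}, the set $D_p(I,J)$ depends only on $J$ and on the $p$-sectors of $I$.

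A marking $p$ defines the system $p(\bu)=(x_i^{-1}\varphi(u_i)x_i)_i$, and we write $\|p\|=\|p(\bu)\|$. Multiplying $p$ on the left by an element of $G$ changes neither $p(\bu)$ nor the $p$-sectors, and we identify two markings which differ in this way. The Whitehead move of Definition \ref{def:Move} sends $p$ to the marking
$$p'(g,i)=\alpha(p(g,i))\,b_i,$$
and it sends $p(\bu)$ to $p'(\bu)$.

Given one marking $p$, we can reparametrise $\Omega$ by $(g,i)\mapsto(p(g,i),i)$, twisting the action and renaming the hyperplanes by $\varphi$. This operation takes markings to markings and commutes with moves. So we may always assume that one chosen marking is \emph{standard}, meaning that $p(g,i)=g$.

\paragraph{Lengths.} We form a $G$-set $\mathcal{E}$, each of whose elements has a \emph{support} in $\Omega$. For each element $g$ appearing as an entry of $u_i$, take a copy of $G$, in which $h$ has support $\{(h,i),(hg,i)\}$. For each subgroup $H$ appearing as an entry of $u_i$, take a copy of $G/H$, in which $hH$ has support $hH\times\{i\}$. We say that $J$ \emph{cuts $e\in\mathcal{E}$ in $p$} if the support of $e$ meets two $p$-sectors of $J$. Then
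$$\|p\|=\sum_{v}\|p\|_v,$$
where $\|p\|_v$ is the number of $\stab(J)$-orbits of elements of $\mathcal{E}$ cut by $J$ in $p$, for any hyperplane $J$ labelled by $v$. Indeed, both sides count the $G$-orbits of pairs $(J,e)$ such that $J$ cuts $e$ in $p$. These numbers are finite, because a hyperplane separating two elements of a subgroup $H$ has an $H$-translate separating $1$ from a generator of $H$.

\begin{prop}\label{prop:Move}
Let $p$ be a marking and $J$ a hyperplane labelled by $v$. Let $\tau$ be a partition of $\Omega$ whose parts are permuted freely and transitively by $R_J$ and are each preserved by $L_J$. Assume that $D_p(K,J)$ lies in a single part of $\tau$ for every $K$ parallel to $J$. Then some Whitehead move takes $p$ to a marking $p'$ such that:
\begin{itemize}
\item the $p'$-sectors of $J$ are the parts of $\tau$;
\item every hyperplane not labelled by $v$ has the same $p'$-sectors as $p$-sectors.
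\end{itemize}
\end{prop}

\begin{proof}
We may assume that $p$ is standard and that $J=J_v$. Let $\rho:\langle\st(v)\rangle\to G_v$ be the projection. The parts of $\tau$ are the fibres of a map $t:\Omega\to G_v$ satisfying $t(n\omega)=\rho(n)t(\omega)$ for $n\in\langle\st(v)\rangle$.

For $w\notin\st(v)$, the map $t$ is constant on $D_p(J_w,J_v)$. By Fact \ref{fact:Cover}, its value there depends only on the component $B$ of $\Gamma\setminus\st(v)$ containing $w$. Call this value $a_B$, and set $b_i=t(1,i)$. These data define a move, with $p'(g,i)=\alpha(g)b_i$.

Let $I$ be a hyperplane not labelled by $v$, and let $\{g,gx\}$, with $x\in G_u$, be an edge which does not belong to $I$. Write $\alpha(x)=cxc^{-1}$, where $c=a_B$ if $u\in B$ and $c=1$ if $u\in\st(v)$. For all $i,j$, consider the path
$$\alpha(g)b_i,\quad \alpha(g)c,\quad \alpha(g)cx,\quad \alpha(g)cxc^{-1}b_j$$
from $p'(g,i)$ to $p'(gx,j)$. Its first and last steps are trivial or labelled by $v$, and its middle edge belongs to $\alpha(gJ_u)\neq\alpha(I)$. So $(g,i)$ and $(gx,j)$ lie in the same $p'$-sector of $I$. The same is clearly true of $(g,i)$ and $(g,j)$. As sectors are connected, each $p$-sector of $I$ lies in a $p'$-sector. Both partitions are permuted freely and transitively by $R_I$, so they coincide.

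Now let $t'(\omega)$ be the element of $G_v$ lying in the same sector of $J_v=\alpha(J_v)$ as $p'(\omega)$. The map $t'$ has the same equivariance as $t$, and $t'(1,i)=b_i$. For $w\in B$, the previous paragraph gives $D_p(J_w,J_v)=D_{p'}(J_w,J_v)$. The marking $p'$ sends this set to
$$D(a_BJ_w,J_v)=a_BD(J_w,J_v),$$
which lies in the sector of $J_v$ containing $a_B$. Hence $t'=t$ by Fact \ref{fact:Cover}.
\end{proof}

The sectors do not quite determine the marking, but the ambiguity is harmless.

\begin{lemma}\label{lem:Same}
If every hyperplane has the same $p$-sectors and $q$-sectors, then $p$ can be taken to $q$ by Whitehead moves which do not change the sectors.
\end{lemma}

\begin{proof}
We may assume that $p$ is standard and that $q(1,1)=1$. Counting separating hyperplanes, we get $d(q(\omega),q(\omega'))=d(p(\omega),p(\omega'))$ for all $\omega,\omega'$. So $q(g,i)=\theta(g)$ for some $\theta\in\Sym(G)$ preserving syllable length. It follows that $\theta(G_v)=G_v$ for every $v$. As the normaliser of $G_v$ is $\langle\st(v)\rangle$, the restriction of $\theta$ to $G_v$ is the conjugation by some $c_v\in G_v$.

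Consider the move at $v$ in which all the $a_B$ and $b_i$ equal $c_v^{-1}$. Up to left multiplication, it composes a marking with the automorphism which conjugates $G_v$ by $c_v$ and fixes the other vertex-groups. This is an automorphism of the graph $X$, so the sectors are unchanged. Performing this move at every vertex takes $p$ to $q$.
\end{proof}

\section{Peak reduction}\label{section:Peak}

\subsection{Conflicts between two markings}

Fix two markings $p$ and $q$. The following notion measures how far their hyperplanes are from fitting together.

\begin{definition}
A pair $(I,J)$ of parallel hyperplanes is a \emph{conflict} of $(p,q)$ if $D_p(I,J)\cap D_q(J,I)\neq\emptyset$.
\end{definition}

By Lemma \ref{lem:Shadow}(i), there is no conflict when $p=q$.

\begin{lemma}\label{lem:Conflict}
For parallel hyperplanes $I$ and $J$, the following are equivalent:
\begin{itemize}
\item[(a)] $(I,J)$ is not a conflict;
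\item[(b)] $D_q(J,I)$ lies in a single $p$-sector of $I$;
\item[(c)] $D_p(I,J)$ lies in a single $q$-sector of $J$.
\end{itemize}
\end{lemma}

\begin{proof}
The complement of $D_p(I,J)$ is a $p$-sector of $I$, so (a) implies (b). If (b) holds and (a) fails, then $D_q(J,I)\subset D_p(I,J)$. But the $R_J$-translates of $D_q(J,I)$ cover $\Omega$, whereas those of $D_p(I,J)$ do not, by Lemma \ref{lem:Shadow}(iv). So (b) implies (a). The equivalence of (a) and (c) is symmetric.
\end{proof}

\begin{lemma}\label{lem:Finite}
There are finitely many $G$-orbits of conflicts.
\end{lemma}

\begin{proof}
Assume that $p$ is standard. Write $q(g,i)=\theta(g)x_i$, and $\theta(x)=c_uxc_u^{-1}$ for $x\in G_u$. Let $\mathcal{F}$ be the finite set consisting of the hyperplanes $J_u$ and of the hyperplanes $J$ such that $\theta(J)$ separates two of the points $x_i,c_u$.

Suppose that $g'=gx$ with $x\in G_u$, possibly trivial, and that $(g,i)$ and $(g',j)$ lie in distinct $q$-sectors of $J$. Then $\theta(J)$ separates two consecutive points of the sequence
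$$\theta(g)x_i,\quad \theta(g)c_u,\quad \theta(g)c_ux=\theta(g')c_u,\quad \theta(g')x_j,$$
so $J\in g\mathcal{F}\cup g'\mathcal{F}$.

Now let $(I,J)$ be a conflict, and set $P=D(I,J)\cup N(I)$. The set $P\times\{1,\ldots,m\}$ meets $D_q(J,I)$. It is not contained in $D_q(J,I)$, because it contains an $R_I$-orbit and the $R_I$-translates of $D_q(J,I)$ are disjoint. As $P$ is connected, we find $g\in P$ with $J\in g\mathcal{F}$. After translating, we have $g=1$ and $J\in\mathcal{F}$. Then either $1\in N(I)$ or $I$ separates $1$ from $N(J)$, which leaves finitely many possibilities for $I$.
\end{proof}

Write $\varphi$ for the automorphism of $p$. A conflict $(I,J)$ is \emph{$p$-innermost} if there is no conflict $(K,J)$ such that $K$ is parallel to $I$ and $N(\varphi(K))\subset D(\varphi(I),\varphi(J))$. Conflicts which are \emph{$q$-innermost} are defined by exchanging the roles of the two markings and of the two hyperplanes.

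Each conflict $(I,J)$ also has two \emph{weights}:
\begin{itemize}
\item $w_p(I,J)$ is the number of $\stab(I)$-orbits containing an element of $\mathcal{E}$ which is supported in $D_q(J,I)$ and cut by $I$ in $p$;
\item $w_q(I,J)$ is the number of $\stab(J)$-orbits containing an element of $\mathcal{E}$ which is supported in $D_p(I,J)$ and cut by $J$ in $q$.
\end{itemize}
They are bounded by $\|p\|$ and $\|q\|$ respectively.

\begin{fact}\label{fact:Innermost}
For every conflict $(I,J)$, there is a $p$-innermost conflict $(K,J)$ with $w_q(K,J)\leq w_q(I,J)$. The same holds with $p$ and $q$ exchanged.
\end{fact}

Indeed, if $(I,J)$ is not $p$-innermost, replace $I$ with a hyperplane $K$ as in the definition. By Lemma \ref{lem:Shadow}(ii), the shadow decreases, so $w_q$ does not increase. Moreover, the distance from $N(\varphi(I))$ to $N(\varphi(J))$ increases. This distance is bounded over all conflicts by Lemma \ref{lem:Finite}, so the process stops.

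\subsection{Cutting and pasting hyperplanes}

The heart of the argument is the following proposition.

\begin{prop}\label{prop:Surgery}
Let $(I,J)$ be a $p$-innermost conflict of $(p,q)$. Some Whitehead move takes $p$ to a marking $p'$ such that the conflicts of $(p',q)$ form a proper subset of those of $(p,q)$, and
$$\|p'\|\leq\|p\|+w_q(I,J)-w_p(I,J).$$
\end{prop}

Informally, the part of $I$ lying beyond $J$ is cut away and the part of $J$ lying beyond $I$ is pasted in its place. This is done equivariantly.

\begin{proof}
Set $D=D_q(J,I)$, and let $S_0=\Omega\setminus D_p(I,J)$ be the $p$-sector of $I$ facing $J$. For $\omega\in\Omega$, let $s(\omega)$ be the $p$-sector of $I$ containing $\omega$. Define
$$s'(\omega)=\begin{cases} nS_0 & \text{if $\omega\in nD$ for some $n\in\stab(I)$,}\\ s(\omega) & \text{otherwise.}\end{cases}$$
If $n\in\stab(I)$ and $nD$ meets $D$, then $n$ stabilises $J$ by Lemma \ref{lem:Shadow}(iv), so $nS_0=S_0$. Hence $s'$ is well defined and $\stab(I)$-equivariant. Its fibres form a partition $\tau$ of $\Omega$ whose parts are permuted freely and transitively by $R_I$ and are preserved by $L_I$.

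\begin{claim}\label{claim:Split}
If $s$ is constant on a set $A\subset\Omega$ but $s'$ is not, then some $\stab(I)$-translate of $A$ lies in $D_p(I,J)$ and meets both $D$ and its complement.
\end{claim}

Let $S$ be the value of $s$ on $A$. At some point of $A$, the map $s'$ takes another value. So $A$ meets some $nD$ with $nS_0\neq S$, and $A\not\subset nD$ since $s'$ is constant on $nD$. The translate $n^{-1}A$ has the required properties. We now apply the claim three times.

\emph{The partition $\tau$ comes from a move.} Let $K$ be parallel to $I$. The map $s$ is constant on $D_p(K,I)$, by Lemma \ref{lem:Shadow}(i). Suppose that $s'$ is not. After translating $K$, the set $D_p(K,I)$ lies in $D_p(I,J)$ and meets two $q$-sectors of $J$. By Lemma \ref{lem:Shadow}(i) and (ii), we have $N(\varphi(K))\subset D(\varphi(I),\varphi(J))$ and $D_p(K,I)=D_p(K,J)$. Then $(K,J)$ is a conflict by Lemma \ref{lem:Conflict}, although $(I,J)$ is $p$-innermost. This contradiction shows that Proposition \ref{prop:Move} applies to $I$ and $\tau$. Let $p'$ be the marking it provides.

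\emph{There are fewer conflicts.} We use condition (b) of Lemma \ref{lem:Conflict}. Only the sectors of the translates of $I$ have changed, so it suffices to examine the pairs $(I,K)$. As $s'$ is constant on $D$, the pair $(I,J)$ is no longer a conflict.

Suppose that $(I,K)$ is a new conflict. Then $s$ is constant on $A=D_q(K,I)$ but $s'$ is not. After translating $K$, the set $A$ lies in $D_p(I,J)$ and meets both $D$ and its complement. In particular, $K\neq J$.
\begin{itemize}
\item If $K$ is transverse to $J$, then $R_J\subset L_K$ preserves $A$. This is impossible, since the $R_J$-translates of $D_p(I,J)$ are pairwise disjoint.
\item If $K$ is parallel to $J$, then $A=D_q(K,I)$ and $D=D_q(J,I)$ are nested or disjoint, by Lemma \ref{lem:Shadow}(ii) and (iii). Hence $D\subset A$, so $s$ is constant on $D$. This is impossible, since $(I,J)$ is a conflict of $(p,q)$.
\end{itemize}
So no conflict has been created.

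\emph{The length is controlled.} We compare the $\stab(I)$-orbits in $\mathcal{E}$ which are cut by $I$ in $p$ with those which are cut by $I$ in $p'$. An element supported in $D$ is not cut in $p'$, so at least $w_p(I,J)$ orbits cease to be cut.

By Claim \ref{claim:Split}, each newly cut orbit contains an element which is supported in $D_p(I,J)$ and cut by $J$ in $q$. If $n\in\stab(J)$ sends one such element to another, then $nD_p(I,J)$ meets $D_p(I,J)$, so $n\in\stab(I)$ by Lemma \ref{lem:Shadow}(iv). Hence distinct newly cut $\stab(I)$-orbits give distinct $\stab(J)$-orbits, and there are at most $w_q(I,J)$ of them. The other labels contribute equally to $\|p\|$ and $\|p'\|$, whence the inequality.
\end{proof}

\subsection{Proof of the peak reduction theorem}

We treat separately the pairs of markings which have conflicts and those which have none.

\begin{lemma}\label{lem:Step}
If $(p,q)$ has a conflict, then the number of orbits of conflicts can be decreased in one of the following ways:
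\begin{itemize}
\item[(A)] by a move on $p$ which strictly decreases $\|p\|$;
\item[(B)] by a move on $q$ which does not increase $\|q\|$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\delta$ be the smallest value taken by either weight on any conflict.

Assume first that $w_p$ takes the value $\delta$. By Fact \ref{fact:Innermost}, it does so on a $q$-innermost conflict, on which $w_q\geq\delta$. Proposition \ref{prop:Surgery}, with the roles of $p$ and $q$ exchanged, gives (B).

Otherwise, $w_p>\delta$ on every conflict, and $w_q=\delta$ on some $p$-innermost conflict. Proposition \ref{prop:Surgery} then gives (A).
\end{proof}

\begin{lemma}\label{lem:Switch}
Assume that $(p,q)$ has no conflict, and let $v$ be a vertex. Some move takes $p$ to a marking $p'$ whose sectors are those of $q$ for the hyperplanes labelled by $v$, and those of $p$ for the other hyperplanes. The pair $(p',q)$ has no conflict.
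\end{lemma}

\begin{proof}
By condition (c) of Lemma \ref{lem:Conflict}, Proposition \ref{prop:Move} applies to the partition of $\Omega$ into the $q$-sectors of $J_v$. Condition (b) holds for $(p',q)$, because each hyperplane has the same sectors in $p'$ as in $p$ or in $q$, and neither $(p,q)$ nor $(q,q)$ has a conflict.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Peak}.]
Write $u_i'=x_i^{-1}\varphi(u_i)x_i$. Let $p$ be the standard marking and set $q(g,i)=\varphi(g)x_i$, so that $p(\bu)=\bu$ and $q(\bu)=\bu'$. By Lemmas \ref{lem:Finite} and \ref{lem:Step}, finitely many moves, none of which increases the length, take $p$ and $q$ to markings $p_1$ and $q_1$ having no conflict.

Apply Lemma \ref{lem:Switch} to $(p_1,q_1)$ at each vertex in turn, starting with the vertices $v$ for which $\|q_1\|_v\leq\|p_1\|_v$. The length is first non-increasing and then increasing, and it ends at $\|q_1\|$. So it never exceeds $\max(\|p_1\|,\|q_1\|)$. We arrive at a marking with the same sectors as $q_1$, which Lemma \ref{lem:Same} joins to $q_1$ at constant length. Finally, we undo the moves leading from $q$ to $q_1$. The resulting sequence of moves takes $p$ to $q$, up to left multiplication, and this proves (i).

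Now assume that $\|q\|<\|p\|$. If option (A) of Lemma \ref{lem:Step} is ever used, its first occurrence is a move shortening $p$. Otherwise $p_1=p$ and $\|q_1\|<\|p\|$, so $\|q_1\|_v<\|p\|_v$ for some $v$. Lemma \ref{lem:Switch} then provides a move shortening $p$. This proves (ii).
\end{proof}

\section{Whitehead's problem}\label{section:Algo}

Throughout this section, the vertex-groups are finite and are given by their multiplication tables.

\subsection{From automorphisms to symmetric automorphisms}

For a maximal clique $Q$ of $\Gamma$, write $G_Q=\langle G_v,\ v\in Q\rangle$. Let $\mathcal{A}$ be the group of automorphisms of $G$ which permute these subgroups. It is finite, and it can be listed by testing all the maps from $\bigcup G_v$ to $\bigcup G_Q$. The next lemma is due to Tits for right-angled Coxeter groups \cite{Tit88}.

\begin{lemma}\label{lem:Tits}
Every automorphism of $G$ has the form $\psi\alpha$ with $\psi\in\Sym(G)$ and $\alpha\in\mathcal{A}$.
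\end{lemma}

\begin{proof}
Every finite subgroup of $G$ is conjugate into some $G_Q$ \cite{Gre90}, so the $G_Q$ represent the conjugacy classes of maximal finite subgroups. Given $\varphi\in\Aut(G)$, we therefore have $\varphi(G_Q)=g_QG_{Q'}g_Q^{-1}$ for a permutation $Q\mapsto Q'$ of the maximal cliques.

The projection $\pi:G\to\prod_vG_v$ is injective on $G_{Q'}$, and $\pi(G_{Q'})$ is normal. So there is a unique isomorphism $\alpha_Q:G_Q\to G_{Q'}$ such that $\pi\alpha_Q=\pi\varphi$ on $G_Q$. It differs from the restriction of $\varphi$ by a conjugation.

If $x\in G_v$ with $v\in Q_1\cap Q_2$, then $\pi\varphi(x)$ is supported on $Q_1'\cap Q_2'$, so $\alpha_{Q_1}(x)=\alpha_{Q_2}(x)$. Thus the $\alpha_Q$ define an endomorphism $\alpha$ of $G$. Some power of $\alpha$ is the identity on every $G_Q$, so $\alpha\in\mathcal{A}$. Finally, $\varphi\alpha^{-1}$ restricts to a conjugation on every $G_{Q'}$, so it is symmetric.
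\end{proof}

\subsection{Counting quasiconvex subgroups}

In this subsection, $G=C(\Gamma)$. We view $X$ as a CAT(0) cube complex, of dimension $\ell$. By results of Haglund \cite[Theorems H and A]{Hag08}, a word-quasiconvex subgroup acts cocompactly on a convex subcomplex, which may be chosen to contain $1$, and it is separable.

\begin{prop}\label{prop:Count}
Let $H\leq G$ act on a convex subcomplex $Y\subset X$ with at most $V$ orbits of vertices. Let $H'$ be a conjugate of $\varphi(H)$, where $\varphi\in\Sym(G)$. If $H'$ has length at most $M$, then it is generated by elements of length at most $2^{\ell+1}V(M+1)^\ell$.
\end{prop}

The point is to extract from $Y$ a bound which is invariant under symmetric automorphisms.

\begin{lemma}\label{lem:Tuples}
For any $H$-orbits of hyperplanes $\mathcal{O}_1,\ldots,\mathcal{O}_k$, the pairwise transverse tuples in $\mathcal{O}_1\times\cdots\times\mathcal{O}_k$ fall into at most $V$ orbits under $H$.
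\end{lemma}

\begin{proof}
For a hyperplane $J$, let $P_J$ be the projection of $N(J)$ onto $Y$. Let $y\in P_J$, and let $z$ be the projection of $y$ onto $N(J)$. The hyperplanes separating $y$ from $z$ are exactly those separating $Y$ from $N(J)$. The element $y^{-1}z$ is the product of their labels, taken in any order compatible with their nesting. It is therefore independent of $y\in P_J$.

Consequently, if $y$ and $hy$ both lie in $P_J$ for some $h\in H$, then $z$ and $hz$ both lie in $N(J)$, and so $h\in\stab(J)$. It follows that, for each vertex $y\in Y$, an $H$-orbit contains at most one hyperplane $J$ with $y\in P_J$.

By the Helly property, the carriers of pairwise transverse hyperplanes $J_1,\ldots,J_k$ share a vertex. Its projection $y$ onto $Y$ lies in every $P_{J_i}$. The orbits $\mathcal{O}_i$ being fixed, the vertex $y$ determines the tuple, and the lemma follows.
\end{proof}

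\begin{proof}[Proof of Proposition \ref{prop:Count}.]
Symmetric automorphisms and conjugations permute the hyperplanes and preserve transversality. So the conclusion of Lemma \ref{lem:Tuples} also holds for $H'$.

Let $Y'$ be the convex hull of $H'$. It is crossed precisely by the hyperplanes separating two elements of $H'$, and these form at most $M$ orbits. A maximal cube of $Y'$ is determined by its dual hyperplanes, since two distinct cubes of $Y'$ with the same dual hyperplanes both extend to larger cubes of $Y'$, by convexity. Hence $Y'$ has at most $V(M+1)^\ell$ orbits of maximal cubes, and at most $V'=2^\ell V(M+1)^\ell$ orbits of vertices. As $Y'$ is connected and contains $1$, Schreier's lemma gives generators of $H'$ of length at most $2V'$.
\end{proof}

\begin{lemma}\label{lem:Effective}
Given generators of a word-quasiconvex subgroup $H$, one can decide membership in $H$ and compute a number $V$ as in Proposition \ref{prop:Count}.
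\end{lemma}

\begin{proof}
To decide whether $g\in H$, enumerate in parallel the elements of $H$ and the finite quotients of $G$. Since $H$ is separable, either $g$ appears in the first list or some quotient separates it from $H$.

Next, enumerate the finite connected sets $F\subset X$ containing $1$ and the generators of $H$. The set $HF$ is connected, so it is convex exactly when it contains the fourth vertex of each square of which it contains three vertices \cite{Che00}. By $H$-invariance, this only has to be tested at the vertices of $F$, which amounts to finitely many membership questions. Some $F$ passes the test, and we take $V=|F|$.
\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorems \ref{thm:Main} and \ref{thm:Subgroups}.]
Let $\bu$ and $\bu'$ be the two systems. We start with two observations.

First, given $M$, we can compute a bound $N(\bu',M)$ on the number of systems of length at most $M$ which are obtained from $\bu'$ by sequences of Whitehead moves. For entries which are elements, this holds because balls in $X$ are finite. For subgroups, it follows from Proposition \ref{prop:Count} and Lemma \ref{lem:Effective}.

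Second, we can decide whether a given sequence of moves takes $\bu'$ to $\alpha(\bu)$, where $\alpha\in\mathcal{A}$. For elements, this is the word problem. For subgroups, we must test an equality $\theta(H')=\alpha(H)$, where $\theta$ and $\alpha$ are explicit automorphisms. It holds exactly when $\alpha^{-1}\theta$ sends the generators of $H'$ into $H$ and $\theta^{-1}\alpha$ sends the generators of $H$ into $H'$. Lemma \ref{lem:Effective} decides both conditions.

The algorithm performs the following steps for each $\alpha\in\mathcal{A}$.
\begin{itemize}
\item Compute an upper bound $M$ for $\|\alpha(\bu)\|$ and $\|\bu'\|$. For a subgroup, the sum of the lengths of its generators is such a bound.
\item List all the sequences of at most $N(\bu',M)$ Whitehead moves. The list is finite, since the vertex-groups are finite.
\item If one of them takes $\bu'$ to $\alpha(\bu)$, output $\theta^{-1}\alpha$, where $\theta$ is the composition of the automorphisms of the moves.
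\end{itemize}
Any output sends each $u_i$ to a conjugate of $u_i'$. Conversely, suppose that some automorphism does so, and write it as $\psi\alpha$ by Lemma \ref{lem:Tits}. Theorem \ref{thm:Peak} joins $\bu'$ to $\alpha(\bu)$ by moves through systems of length at most $M$. After deleting loops, at most $N(\bu',M)$ moves remain. So the algorithm finds a solution for this $\alpha$.

It remains to compute generators of the stabiliser. Take $\bu'=\bu$, let $M\geq\|\bu\|$, and set $N=N(\bu,M)$. Consider the finite graph whose vertices are the systems which can be reached from $\bu$ without exceeding length $M$, and whose edges are the moves between them. By Theorem \ref{thm:Peak}(i), every symmetric automorphism in the stabiliser is read along a loop at $\bu$, up to an inner automorphism. The loops of length at most $2N+1$ generate the fundamental group of this graph.

Hence the symmetric part of the stabiliser is generated by the inner automorphisms together with the automorphisms read along the sequences of at most $2N+1$ moves taking $\bu$ to itself. We can list these sequences. Adding one output of the algorithm for each $\alpha\in\mathcal{A}$ which has one, we obtain generators of the whole stabiliser.
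\end{proof}

\section{Concluding remarks and open problems}

Theorem \ref{thm:Peak} holds for all finitely generated subgroups. The following example shows that Theorem \ref{thm:Subgroups} does not.

\begin{ex}\label{ex:Miller}
Let $\Gamma$ be the complete bipartite graph $K_{7,7}$. The group $C(\Gamma)$ contains $K=F_6\times F_6$ with index four. If $H\leq K$, an automorphism of $C(\Gamma)$ sends $H$ onto $K$ exactly when $H=K$, because automorphisms preserve the index. By a theorem of Miller, no algorithm decides whether a finite subset generates $F_6\times F_6$ \cite[Chapter IV.4]{LS77}.
\end{ex}

For a fixed graph product of finite groups, Theorem \ref{thm:Peak}(ii) finds a shortest element in a given $\Sym(G)$-orbit in polynomial time. By Lemma \ref{lem:Tits}, the same is true for $\Aut(G)$-orbits. Comparing two shortest elements requires a search for which we only have an exponential bound.

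\begin{question}
Can Whitehead's problem in a fixed right-angled Coxeter group be solved in polynomial time?
\end{question}

Fioravanti recently proved the twist conjecture, completing the solution of the isomorphism problem for Coxeter groups and showing that their automorphism groups are finitely generated \cite{Fio26b}. Our argument does not extend to arbitrary Coxeter groups. Two walls in the same orbit may then cross, so Lemma \ref{lem:Shadow}(iv) fails, and with it the construction in Proposition \ref{prop:Surgery}.

\begin{question}
Is Whitehead's problem solvable in every finitely generated Coxeter group?
\end{question}

\end{document}
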